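\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\filt}{\mathcal{F}}
\newcommand{\one}[1]{\mathbf{1}\{#1\}}

\title[The power of choice over preferential attachment]{A Short Proof of the Power of Choice over Preferential Attachment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the min-choice preferential attachment tree, each new vertex samples $d\geq 2$ old vertices with probability proportional to degree and joins one whose degree is least. Malyshkin and Paquette showed that after $m$ steps the maximum degree is $\log\log m/\log d+\Theta(1)$ with high probability. We give a short, self-contained proof, in which one supermartingale and a deterministic recursion yield both the upper and the lower bound. The proof also shows that, almost surely, the estimate holds for all large $m$.
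\end{abstract}

\maketitle

\section{Introduction}

This note concerns the effect of a small amount of choice on preferential attachment. In the usual preferential attachment tree~\cite{BA99}, vertices arrive one at a time, and each picks a neighbor among its predecessors with probability proportional to degree. The largest degree after $m$ steps is then of order $m^{1/2}$~\cite{Mor05}.

Malyshkin and Paquette~\cite{MP13,MP15} introduced the following variant, the \emph{min-choice preferential attachment tree}. Fix an integer $d\geq 2$. The tree $P_1$ is a single edge. Given the tree $P_j$, which has $j$ edges, draw $d$ of its vertices independently, each draw being equal to $w$ with probability
\[
\frac{\deg w}{2j}.
\]
Select a drawn vertex of least degree, breaking ties at random, and attach a new leaf to it to obtain $P_{j+1}$. We write $D_j$ for the degree in $P_j$ of the selected vertex, $\Delta_j$ for the maximum degree of $P_j$, and $\filt_j$ for the $\sigma$-algebra generated by $P_1,\dots,P_j$.

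The rule comes from load balancing. Azar, Broder, Karlin and Upfal~\cite{ABKU99} proved that if each of $n$ balls goes to the least loaded of $d$ uniform samples from $n$ bins, then the largest load is $\log\log n/\log d+O(1)$ with high probability, that is, with probability tending to $1$. D'Souza, Krapivsky and Moore~\cite{DKM07} studied the rule for growing trees with uniform sampling. For preferential sampling, Krapivsky and Redner~\cite{KR14} and Haslegrave and Jordan~\cite{HJ16} studied the limiting degree distribution when the selected vertex has any prescribed rank in the sample.

We give a new proof of the main theorem of~\cite{MP13}, which is the last assertion below for $d=2$. The journal version~\cite{MP15} treats every fixed $d$.

\begin{theorem}
\label{thm:main}
Fix $d\geq2$. There are deterministic constants $0<c<C$ such that almost surely, for all sufficiently large $m$,
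\[
c\leq \Delta_m-\frac{\log\log m}{\log d}\leq C.
\]
In particular, $\Delta_m=\frac{\log\log m}{\log d}+\Theta(1)$ with high probability.
\end{theorem}

We first describe the quantities used in the proof. As in~\cite{MP13}, for $k\geq 1$ let
\[
F_j(k)=\sum_{v\in P_j}(\deg v)\,\one{\deg v\geq k},
\qquad
x_j(k)=\frac{F_j(k)}{2j}\in[0,1].
\]
One draw from $P_j$ has degree at least $k$ with probability $x_j(k)$. The event $D_j\geq k$ requires this of all $d$ draws, so
\begin{equation}
\label{eq:law}
\Pr[D_j\geq k\mid\filt_j]=x_j(k)^d .
\end{equation}
Instead of following the increments of $F_j(k)$, we follow the total excess of the degrees over a level $l\geq1$,
\[
G_j(l)=\sum_{v\in P_j}(\deg v-l)_+=\sum_{i=1}^{j-1}\one{D_i\geq l}.
\]
The two sums agree because new leaves have no excess, and step $i$ adds one unit of excess exactly when $D_i\geq l$. By~\eqref{eq:law}, the compensator of $G_j(l)$ is
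\[
A_j(l)=\sum_{i=1}^{j-1}x_i(l)^d .
\]
To return from $G$ to $F$ we use the inequalities
\begin{equation}
\label{eq:compare}
G_j(l)\leq F_j(l+1),
\qquad
F_j(k)\leq\frac{k}{k-l}\,G_j(l)\quad\text{for }1\leq l<k.
\end{equation}
Both hold vertex by vertex. For the second, note that $t\leq\frac{k}{k-l}(t-l)$ whenever $t\geq k$.

The proof has three steps.
\begin{enumerate}
\item We compare $G_j(l)$ with $A_j(l)$ for all times and levels at once (Lemma~\ref{lem:martingale}).
\item With~\eqref{eq:compare}, this gives a deterministic recursion for upper and lower bounds on $x_j(k)$, up to a small additive error (Lemma~\ref{lem:recursion}).
\item We solve the recursion and find that both bounds decay doubly exponentially in $k$ (Lemma~\ref{lem:decay}).
\end{enumerate}
The theorem follows on taking $k$ within a constant of $\log\log j/\log d$.

\section{Discussion}

Passing from one level to the next is the layered induction of~\cite{ABKU99}, and $G_j(l)$ corresponds to the number of balls above a given height in that work. The use of $F_j(k)$, and the idea of finishing once the attachment probabilities are summable, come from~\cite{MP13}. The exponential comparison of a sum of indicators with its compensator is classical; see Freedman~\cite{Fre73}. Three changes account for the shortening of the argument in~\cite{MP13}.

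The first concerns the start of the induction. The step from level $k-1$ to level $k$ loses a factor of order $k$, so for $d=2$ it helps only once the weight at level $k$ is below a constant multiple of $1/k$. In~\cite{MP13} this stage is reached by proving that $x_j(k)$ converges for each fixed $k$, through random walk comparisons and a renewal decomposition, and then bounding the first ten limits numerically. Haslegrave and Jordan~\cite{HJ16} also prove convergence, and they replace the numerical step by an analysis of the equations satisfied by the limits. Here we skip levels: by~\eqref{eq:compare}, the step from $l$ to $3l$ loses only a constant. The induction can therefore start from the trivial bound $x_j(1)\leq1$, and no limit has to be shown to exist.

The second concerns early times. In~\cite{MP13} the estimate at level $k$ holds only after a waiting time that is doubly exponential in $k$, and further rounds of induction are needed to improve the resulting bound. We carry an additive error instead, so that every estimate holds for all $j\geq1$. The error is multiplied by only $O(k)$ at level $k$, which is harmless over $O(\log\log j)$ levels.

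The third concerns the lower bound, which is obtained in~\cite{MP13} from a coupling with balls and bins and the known lower bound for that model. Our recursion is two-sided, so it gives the lower bound directly.

In exchange, the argument does not identify the limiting degree distribution, for which see~\cite{MP13,HJ16}. Its constants are also crude: it gives $c=\log(11/10)/\log d$ and $C=730$.

\section{Proofs}

We use two textbook facts~\cite[Sections 11.7 and 12.15]{Wil91}. A nonnegative supermartingale converges almost surely to a finite limit. If $E_j\in\filt_{j+1}$ are events with $\sum_j\Pr[E_j\mid\filt_j]<\infty$ almost surely, then almost surely only finitely many $E_j$ occur (L\'evy's conditional Borel--Cantelli lemma).

\begin{lemma}
\label{lem:martingale}
Almost surely there is a finite $L\geq1$ such that, for all $j,l\geq1$,
\[
|G_j(l)-A_j(l)|\leq\tfrac1{10}A_j(l)+Ll .
\]
\end{lemma}

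\begin{proof}
Let $\theta=\pm\frac1{10}$, so that $e^\theta-1\leq\theta+\theta^2$. An indicator $\xi$ with mean $p$ satisfies
$\E e^{\theta\xi}=1+(e^\theta-1)p\leq e^{(\theta+\theta^2)p}$.
By~\eqref{eq:law}, it follows that
\[
Z_j(l,\theta)=\exp\bigl(\theta G_j(l)-(\theta+\theta^2)A_j(l)\bigr)
\]
is a supermartingale in $j$, with $Z_1(l,\theta)=1$. Hence
\[
\sum_{l\geq1}e^{-l}\Bigl(Z_j\bigl(l,\tfrac1{10}\bigr)+Z_j\bigl(l,-\tfrac1{10}\bigr)\Bigr)
\]
is a nonnegative supermartingale. It converges almost surely, so it is bounded for all $j$ by $e^W$, for some finite random $W\geq0$. The same bound applies to each term, which gives
\[
\theta\bigl(G_j(l)-A_j(l)\bigr)\leq\theta^2A_j(l)+l+W
\]
for both signs of $\theta$. Multiply by $10$ and take $L=10(1+W)$.
\end{proof}

Fix an outcome for which Lemma~\ref{lem:martingale} holds, and set
\[
R_k=L\,(6d)^k\,k!\,.
\]
Let $a_k$ be the least and $b_k$ the greatest number in $[0,1]$ such that
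\begin{equation}
\label{eq:ab}
b_k-R_kj^{-9/10}\leq x_j(k)\leq a_k+R_kj^{-9/10}
\qquad\text{for all }j\geq1.
\end{equation}
These exist because the values $1$ and $0$, respectively, are admissible. Since $x_j(1)=1$ for all $j$, we have $a_1=b_1=1$.

\begin{lemma}
\label{lem:recursion}
For $1\leq l<k$,
\[
a_k\leq\frac{11}{20}\cdot\frac{k}{k-l}\,a_l^d
\qquad\text{and}\qquad
b_{l+1}\geq\frac{9}{20}\,b_l^d .
\]
\end{lemma}

\begin{proof}
The map $t\mapsto t^d$ is increasing and $d$-Lipschitz on $[0,1]$, so~\eqref{eq:ab} gives
\[
b_l^d-dR_l\,i^{-9/10}\leq x_i(l)^d\leq a_l^d+dR_l\,i^{-9/10}.
\]
Summing over $1\leq i<j$ and using $\sum_{i<j}i^{-9/10}\leq10j^{1/10}$, we get
\[
jb_l^d-1-10dR_l\,j^{1/10}\leq A_j(l)\leq ja_l^d+10dR_l\,j^{1/10}.
\]
By Lemma~\ref{lem:martingale}, $G_j(l)$ lies between $\frac9{10}A_j(l)-Ll$ and $\frac{11}{10}A_j(l)+Ll$. As $1+Ll\leq R_l$, it follows that
\[
\tfrac9{10}jb_l^d-12dR_l\,j^{1/10}\leq G_j(l)\leq\tfrac{11}{10}ja_l^d+12dR_l\,j^{1/10}.
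\]
Insert this in~\eqref{eq:compare} and divide by $2j$. For all $j\geq1$ we obtain
\begin{align*}
x_j(k)&\leq\frac{11}{20}\cdot\frac{k}{k-l}\,a_l^d+6dkR_l\,j^{-9/10},\\
x_j(l+1)&\geq\frac9{20}\,b_l^d-6dR_l\,j^{-9/10}.
\end{align*}
Since $6dkR_l\leq6dkR_{k-1}=R_k$ and $6dR_l\leq R_{l+1}$, the claims follow from the definitions of $a_k$ and $b_{l+1}$.
\end{proof}

The numbers $a_k$ and $b_k$ depend on the outcome, but the recursion and its initial values do not. We therefore get deterministic bounds.

\begin{lemma}
\label{lem:decay}
Let $k_0=3^6$. Then
\[
a_k\leq\exp\bigl(-d^{\,k-k_0}\bigr)\quad\text{for }k\geq k_0,
\qquad
b_k\geq\exp\bigl(-\tfrac45d^{\,k-1}\bigr)\quad\text{for }k\geq1.
\]
\end{lemma}

\begin{proof}
We first apply Lemma~\ref{lem:recursion} with $k=3l$, which gives $a_{3l}\leq\frac{33}{40}a_l^d\leq\frac56a_l^2$. By induction $a_{3^r}\leq(5/6)^{2^r-1}$, and so
\[
k_0a_{k_0}\leq3^6(5/6)^{63}<e^{-1}.
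\]
From $k_0$ on we move one level at a time. For $k\geq3$ we have $\frac{11}{20}(k+1)^2\leq k^2\leq k^d$, and hence
\[
(k+1)a_{k+1}\leq\tfrac{11}{20}(k+1)^2a_k^d\leq(ka_k)^d .
\]
Thus $ka_k\leq\exp(-d^{\,k-k_0})$ for all $k\geq k_0$, which proves the first bound.

For the second, iterating Lemma~\ref{lem:recursion} from $b_1=1$ gives
\[
b_k\geq(9/20)^{(d^{k-1}-1)/(d-1)}\geq(9/20)^{d^{k-1}},
\]
and $\log(20/9)<4/5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $k=O(\log\log j)$, then $\log R_k\leq\log L+k\log(6dk)=o(\log j)$. At such levels the error in~\eqref{eq:ab} is therefore almost surely $j^{-9/10+o(1)}$.

For the lower bound, let $k$ be the largest integer with $d^{\,k-1}\leq\frac{11}{10}\log m$. By~\eqref{eq:ab} and Lemma~\ref{lem:decay},
\[
x_m(k)\geq m^{-22/25}-m^{-9/10+o(1)}.
\]
As $22/25<9/10$, this is positive for all large $m$. Then $P_m$ has a vertex of degree at least $k$, and the maximality of $k$ gives
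\[
\Delta_m\geq k>\frac{\log\log m}{\log d}+\frac{\log(11/10)}{\log d}.
\]

For the upper bound, define the deterministic levels
\[
K(j)=k_0+\left\lceil\frac{\log\log j}{\log d}\right\rceil,\qquad j\geq3.
\]
Lemma~\ref{lem:decay} gives $a_{K(j)}\leq1/j$, so $x_j(K(j))\leq j^{-9/10+o(1)}$ by~\eqref{eq:ab}. Since $d\geq2$, it follows from~\eqref{eq:law} that almost surely
\[
\sum_{j\geq3}\Pr[D_j\geq K(j)\mid\filt_j]=\sum_{j\geq3}x_j(K(j))^d<\infty .
\]
By the conditional Borel--Cantelli lemma, there is almost surely a finite $J\geq 3$ such that $D_j+1\leq K(j)$ for all $j\geq J$. Now $\Delta_{j+1}=\max(\Delta_j,D_j+1)$ and $K$ is nondecreasing, so $\Delta_m\leq\max(\Delta_J,K(m))$ for all $m\geq J$. As $K(m)\to\infty$, we conclude that for all large $m$,
\[
\Delta_m\leq K(m)\leq\frac{\log\log m}{\log d}+k_0+1. \qedhere
\]
\end{proof}

\begin{thebibliography}{ABKU99}
\bibitem[Fre73]{Fre73}
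D.~Freedman.
Another note on the Borel--Cantelli lemma and the strong law, with the Poisson approximation as a by-product.
\emph{Ann. Probab.}, 1(6):910--925, 1973.
\end{thebibliography}

\end{document}
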